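\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On typical closed 1-forms on a non-orientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A typical measured foliation on a non-orientable surface is known to have a one-sided closed leaf. A foliation defined by a closed $1$-form never has one. We show that almost every closed Morse $1$-form on a closed non-orientable surface has a closed leaf or a saddle loop whose complement is orientable, and that the exceptional forms constitute a set of less than full Hausdorff dimension. It follows that the minimal components of almost every such form are orientable and uniquely ergodic. This extends the Masur--Veech theorem to Morse forms on all closed surfaces. It also confirms two conjectures of Dynnikov and Skripchenko on interval exchanges with restrictions for the families that come from these forms.
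\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the following question: how do the leaves of a closed $1$-form behave if the form is chosen at random on a closed surface? For an orientable surface the answer is classical. The first return map to a transversal is an interval exchange whose parameters vary freely. For an irreducible permutation it is almost surely minimal, as shown by M.Keane~\cite{k75}, and uniquely ergodic, as shown by H.Masur~\cite{m82} and W.Veech~\cite{v82}.

On a non-orientable surface, orienting the leaves is not the same as coorienting them, and there are three kinds of measured foliations to consider.
\begin{enumerate}
\item The leaves are oriented. Then the return map is an interval exchange with flips. A.Nogueira~\cite{n89} proved that almost all such maps have periodic orbits, and A.Skripchenko and S.Troubetzkoy~\cite{st18} proved that the minimal ones do not have full Hausdorff dimension.
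\item The leaves are neither oriented nor cooriented. This is the general case, in which C.Danthony and A.Nogueira~\cite{dn90} proved that there is almost surely a one-sided closed leaf.
\item The leaves are cooriented, that is, the foliation is defined by a closed $1$-form.
\end{enumerate}
In the first two cases minimality is destroyed by one-sided closed leaves, which survive all small perturbations. In the third case these cannot occur, since a cooriented curve is two-sided. Ergodic properties of closed $1$-forms with Morse singularities were studied by P.Arnoux and G.Levitt~\cite{al86}, but, as far as we know, their typical behavior on a non-orientable surface has remained undetermined.

The best known example of the third kind is the following. Divide the top side of a rectangle into six segments of lengths $a,a,b,b,c,c$, and the bottom side into two equal segments. Glue the segments in consecutive pairs by translations, and collapse each vertical side to a point. We get a non-orientable surface of genus four on which the form $dx$ has a single zero, a double saddle. P.Arnoux and J.-C.Yoccoz~\cite{ay81} found parameters for which the foliation is minimal even on the orientation cover. Minimality in this family is governed by the Rauzy gasket (see~\cite{dhs23}), whose Hausdorff dimension is less than two by a theorem of A.Avila, P.Hubert, and A.Skripchenko~\cite{ahs16}.

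This example fits into a general conjectural picture. The classes pulled back from a non-orientable surface form a Lagrangian subspace in the cohomology of the orientation cover. So, on the cover we deal with interval exchanges whose parameters obey integral linear restrictions that are \emph{rich} in the sense of I.Dynnikov and A.Skripchenko~\cite{ds17}. They conjectured that minimality is never stable under rich restrictions and, moreover, that it has probability zero.

We settle the third case for Morse forms, in every genus. Call a simple closed curve on a non-orientable surface \emph{orienting} if its complement is orientable. Our main result, Theorem~\ref{th-morse}, says that \emph{almost every Morse form has an orienting closed leaf if the genus is even, and an orienting saddle loop if the genus is odd}. The forms having such a curve constitute an open set, and its complement has less than full Hausdorff dimension. Consequently, all minimal components of a typical form are orientable and uniquely ergodic. The preimage of an orienting curve cuts the orientation cover into two invariant halves, so both conjectures of~\cite{ds17} hold for the lifts of Morse forms.

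The distinction between even and odd genus is genuine. Slit a torus along a segment of a leaf of an irrational linear foliation, and glue the two sides of the slit back with the direction reversed. The result is a surface of genus three with one saddle and an orienting saddle loop. Neither this form nor its generic small perturbations have closed leaves.

The proof has a topological part and a probabilistic one. In the first, we approximate a form by an integral one whose class has a prescribed reduction modulo two, and then move the saddles until a level curve, or a loop in it, becomes orienting. Merging the components of a level set by moving critical values is a familiar device in circle-valued Morse theory, cf.~\cite{l87}. In the second part, we show that the Rauzy induction runs into such a configuration with definite probability at every scale. Here we follow the scheme of S.Kerckhoff~\cite{ker85}. It was adapted to lengths satisfying a linear relation in~\cite{dn90,ar12}; we give a direct argument based on convexity. The passage from a decay of measure to a bound on dimension is in the spirit of~\cite{ad16,ahs16}.

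\begin{remark}
Our topological argument needs the saddles to be simple. We claim nothing about families in which multiple saddles are prescribed, and we do not prove the conjectures of~\cite{ds17} for general rich restrictions.
\end{remark}

Section~\ref{sec-prelim} introduces the terminology and a combinatorial model. In Section~\ref{sec-loops} we construct orienting loops. In Section~\ref{sec-measure} we estimate the size of the set of parameters without connections. Section~\ref{sec-morse} contains the main theorem.

\section{Preliminaries}\label{sec-prelim}

\subsection{Morse forms}\label{sub-morse}
Let $N$ be a closed connected surface. \emph{A Morse form} on $N$ is a smooth closed $1$-form $\omega$ that is locally the differential of a Morse function. Its zero set $Z$ consists of finitely many centers and saddles, and the equation $\omega=0$ defines a cooriented foliation on $N\setminus Z$. A leaf tending to a saddle in both directions, taken with its ends, is \emph{a connection}. It is \emph{a saddle loop} if the ends coincide. Closed leaves and saddle loops will be called \emph{loops of $\omega$}.

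We use two standard facts. The first is the decomposition theorem, which goes back to A.Maier~\cite{ma43}, see also~\cite{l82,al86}. After $Z$ and all connections are removed, $N$ falls into finitely many components. Each of them is either filled with closed leaves, in which case it is an annulus or the whole of $N$, or \emph{minimal}. The latter means that every half-leaf in it that does not tend to a saddle is dense in it. A minimal component contains a closed transversal.

The second fact is \emph{persistence}: a connection or a closed leaf survives any sufficiently small perturbation of the form under which the integral over it remains zero (see~\cite{z84} and~\cite[Proposition~1]{ds17}).

Let $\eta_1,\ldots,\eta_r$ be closed $1$-forms that vanish near $Z$ and represent a basis of $H^1(N,Z;\mathbb R)$. The forms
$$\omega_t=\omega+t_1\eta_1+\ldots+t_r\eta_r$$
having no zeros outside $Z$ constitute \emph{a full family}. It is parametrized by an open subset of $\mathbb R^r$. A property holds for \emph{almost every} Morse form if it holds for Lebesgue almost every $t$ in every full family.

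\subsection{Orienting curves}
Let $N$ be non-orientable, and let $w\in H^1(N;\mathbb Z/2)$ be its first Stiefel--Whitney class. Recall that $w\ne0$ and $w^2\equiv\chi(N)\pmod2$. For a cycle $\gamma$, we denote by $\gamma^*$ the class in $H^1(N;\mathbb Z/2)$ dual to it.

\begin{lemma}\label{lem-top}
Let $\Gamma\subset N$ be a finite graph, and $\gamma\subset N$ a simple closed curve.
\begin{enumerate}
\item If $N\setminus\Gamma$ is orientable, then $w$ is dual to a mod $2$ cycle in $\Gamma$.
\item If $N\setminus\Gamma$ is connected and $H_1(\Gamma;\mathbb R)\to H_1(N;\mathbb R)$ is not injective, then $N\setminus\Gamma$ is orientable.
\item The curve $\gamma$ is orienting if and only if $\gamma^*=w$. In this case it is zero in $H_1(N;\mathbb R)$, and it is one-sided if and only if $\chi(N)$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), orient $N\setminus\Gamma$ and take the edges across which the orientation is reversed. For (2), take a real $2$-chain whose boundary is a non-zero cycle in $\Gamma$. The absolute value of its multiplicity is a non-zero constant on $N\setminus\Gamma$, so the chain defines an orientation there.

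If $\gamma$ is orienting, then $\gamma^*=w$ by (1). Conversely, if $\gamma^*=w$, then $w$ vanishes on all curves disjoint from $\gamma$. The oriented complement of such a $\gamma$ has boundary $0$ or $\pm2\gamma$, and the first option would make $N$ orientable. Finally, the self-intersection number of $\gamma$ is $w^2$.
\end{proof}

We will also use the following observation on a simple saddle. Its four separatrices are cooriented alternately clockwise and counterclockwise. Hence a saddle loop is two-sided if it joins adjacent separatrices, and one-sided if it joins opposite ones. In the first case there are closed leaves parallel to it on one side.

\subsection{Patterns}
The following model is a particular case of the linear involutions of~\cite{dn90}.

Let $\mathcal A$ be an alphabet of $d$ letters. Consider a pair $\pi=(U,V)$ of non-empty words, called \emph{rows}, in which every letter occurs exactly twice in total. Put $\tau_a=1$, $0$, or $-1$ according as $a$ occurs in $U$ twice, once, or not at all, and
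$$C_\pi=\Bigl\{\lambda\in(0,\infty)^{\mathcal A}\;:\;\sum_a\tau_a\lambda_a=0\Bigr\}.$$
We call $\pi$ \emph{a pattern} if $C_\pi\ne\varnothing$.

For $\lambda\in C_\pi$, take the rectangle $[0,\ell]\times[0,1]$ with $\ell=\sum_a\lambda_a$. Divide its top and bottom sides into segments labeled by the letters of $U$ and $V$, respectively, a segment labeled $a$ having length $\lambda_a$. The interior points where segments meet are called \emph{division points}. Glue equally labeled segments by translations, and collapse each vertical side to a point. We obtain a closed connected surface $N_\pi$ with the closed form $dx$. The surface, and then the pattern, is \emph{non-orientable} exactly when $\tau\ne0$.

The surface comes with a cell decomposition having one face and $d$ edges, which we orient from left to right. Denote its vertex set by $\Sigma$. The linear span of $C_\pi$ is the space of cellular $1$-cocycles, that is, $H^1(N_\pi,\Sigma;\mathbb R)$. The absolute cohomology class of a cocycle $\lambda$ is denoted $[\lambda]$.

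Each division point emits a vertical segment into the rectangle, \emph{a prong} of the corresponding vertex. A pattern is \emph{simple} if every vertex has two or four prongs. Vertices with four prongs are \emph{saddles}, and their number is $-\chi(N_\pi)$. The other vertices are just marked points. In a simple pattern the last letters of the two rows are different, since otherwise there would be a vertex with no prongs.

\emph{A connection of $\lambda$} is a segment of a leaf that joins two vertices, possibly equal, and has no vertex inside. We put
$$\Omega_\pi=\{\lambda\in C_\pi\;:\;\lambda\text{ has no connections}\}.$$
For a simple pattern, a vector from $\Omega_\pi$ has no closed leaves either, because a maximal family of parallel closed leaves avoiding $\Sigma$ is bounded by connections.

Persistence is evident in this model. Once the itinerary of a leaf segment is fixed, the abscissas at which it crosses the rectangle depend linearly on $\lambda$ and the starting point. The condition for it to be a connection, or to close up, is the vanishing of the corresponding period.

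\subsection{Rauzy induction}
We use the induction of~\cite{r79,dn90}. Let $\pi$ be simple, let $\lambda\in C_\pi$, and let $a,b$ be the last letters of the rows, named so that $\lambda_a\geqslant\lambda_b$. If $\lambda_a=\lambda_b$, the induction stops. Otherwise we say that $a$ \emph{wins} and $b$ \emph{loses}. We remove $b$ from the end of its row, insert it immediately after the non-final occurrence of $a$, and replace $\lambda_a$ by $\lambda_a-\lambda_b$. This gives a new pair $(\pi',\lambda')$.

Geometrically, we cut off a strip of width $\lambda_b$ on the right, attach it to the other segment labeled $a$, and collapse the cut, which is a piece of a prong. Thus the surface and the numbers of prongs do not change, and connections of $\lambda$ correspond to those of $\lambda'$. The abscissas at which a connection crosses the new rectangle form a non-empty subset of those for the old one.

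We have $\tau'_b=\tau_b+\tau_a$, the other entries of $\tau$ being unchanged. So $\lambda\mapsto\lambda'$ is a linear bijection from $\{\lambda\in C_\pi:\lambda_a>\lambda_b\}$ onto the whole of $C_{\pi'}$. \emph{The cylinder} of a finite sequence of steps is the set of all $\lambda\in C_\pi$ for which the induction begins with these steps. A sequence with non-empty cylinder is called \emph{a path}. Its cylinder is an open convex subcone of $C_\pi$, mapped linearly onto the cone of the last pattern.

\begin{definition}
A pair $(\pi,\lambda)$ is \emph{aligned} if a top division point and a bottom one have the same abscissa. A pattern $\pi$ is \emph{terminal} if $(\pi,\lambda)$ is aligned for all $\lambda\in C_\pi$.
\end{definition}

An aligned pair has a connection, and the induction can stop only at an aligned pair. Therefore, for $\lambda\in\Omega_\pi$, it runs forever and never meets a terminal pattern. The converse is a standard argument (cf.~\cite{bl09}), which we include.

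\begin{lemma}\label{lem-terminal}
Let $\pi$ be simple and $\lambda\in C_\pi\setminus\Omega_\pi$. Then the induction arrives at an aligned pair. If every rational linear relation satisfied by $\lambda$ holds on all of $C_\pi$, then it arrives at a terminal pattern.
\end{lemma}

\begin{proof}
Suppose that no aligned pair appears, so that the induction is infinite. A connection keeps crossing the rectangle at some of its original abscissas. Hence $\ell$ decreases to a limit $\ell_\infty>0$.

Let $S$ be the set of letters that win or lose infinitely often, and discard the initial steps in which other letters take part. A winner stays at the end of its row. If a letter of $S$ lost only finitely many times, it would eventually win at every step, and its length would become negative. Thus every letter of $S$ loses infinitely often. Each loss reduces $\ell$ by the length of the loser, so the lengths of all letters of $S$ tend to zero. In particular, they all win infinitely often.

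Since $\ell_\infty>0$, each row contains a letter not in $S$. Consider the prefixes of the rows that end at the last such letters. Nothing is ever removed from these prefixes, and a letter is inserted into one of them whenever a letter occurring there wins. Hence they contain no letters of $S$. So both have length $\ell_\infty$, and the pair is aligned, a contradiction.

Finally, an alignment is a rational linear relation, and the steps are given by invertible integral matrices. This implies the second claim.
\end{proof}

\section{Constructing orienting loops}\label{sec-loops}

\begin{theorem}\label{th-path}
From every simple non-orientable pattern there is a path to a terminal pattern.
\end{theorem}

We will prove the following statement.

\begin{proposition}\label{prop-loop}
Let $\pi$ be a simple non-orientable pattern with $\Omega_\pi\ne\varnothing$. Then some $\lambda\in C_\pi$ has an orienting closed leaf or an orienting saddle loop.
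\end{proposition}

By Lemma~\ref{lem-top} and persistence, such a loop exists on an open subset of $C_\pi$. So, whether or not $\Omega_\pi$ is empty, its complement has an interior point, and Theorem~\ref{th-path} follows from Lemma~\ref{lem-terminal}.

We first explain how to merge the components of a level curve. This proves the proposition at once for even genus. For odd genus we apply the procedure twice, keeping a one-sided loop untouched the second time. Throughout the section $N$ stands for $N_\pi$.

\subsection{Moving the saddles}
Let $\lambda\in C_\pi$ be integral. Then $f=x\bmod1$ is a well defined map $N\to\mathbb R/\mathbb Z$ that vanishes on $\Sigma$. The level set $\mu(\lambda)=f^{-1}(1/2)$ is a finite union of closed leaves, and
$$\mu(\lambda)^*\equiv[\lambda]\pmod2.$$
At a saddle $v$ there are two sectors in which $f$ increases. The two arcs of $\mu(\lambda)$ that pass through them next to $v$ are called \emph{the right arcs of $v$}. \emph{The left arcs} are defined similarly.

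Let $\delta_v$ be the coboundary of the indicator function of $v$. Its entries are $0$ or $\pm1$. Suppose that all entries of $\lambda$ are at least $2$. For $s\in[0,1]$, the form defined by $\lambda+s\delta_v$ has a primitive $f_s:N\to\mathbb R/\mathbb Z$ equal to $s$ at $v$ and to $0$ at all other vertices. As $s$ grows, the level set $f_s^{-1}(1/2)$ changes by an isotopy, except at $s=1/2$. At that moment the two right arcs are pinched together at $v$, and then they are reconnected the other way.

Consequently, if the right arcs of $v$ lie on different components of $\mu(\lambda)$, then $\mu(\lambda+\delta_v)$ has one component fewer. The same holds for the left arcs and $\lambda-\delta_v$.

\begin{definition}
An integral vector $\lambda\in C_\pi$ with entries at least $2$ is \emph{reduced} if, for every saddle, the two right arcs lie on the same component of $\mu(\lambda)$, and so do the two left arcs.
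\end{definition}

Merging components as long as possible, we obtain the following.

\begin{lemma}\label{lem-merge}
Let $\lambda\in C_\pi$ be integral, and let $\mu(\lambda)$ have $m$ components. If all entries of $\lambda$ exceed $m$, then there is a reduced $\lambda'$ with $[\lambda']=[\lambda]$ and $|\lambda'_a-\lambda_a|<m$ for all $a$.
\end{lemma}

\begin{lemma}\label{lem-reduced}
Let $\lambda$ be reduced. If $[\lambda]$ is a primitive element of $H^1(N;\mathbb Z)$, then $\mu(\lambda)$ is connected. If $[\lambda]\not\equiv0\pmod2$, then $c^*\equiv[\lambda]\pmod2$ for every component $c$ of $\mu(\lambda)$.
\end{lemma}

\begin{proof}
A component $W$ of $N\setminus\mu(\lambda)$ is a regular neighborhood of a component $G$ of $f^{-1}(0)$. Along the right side of every edge of $G$ runs an arc of $\mu(\lambda)$. For edges having a common vertex, these arcs lie on the same component. This is obvious at a vertex with two prongs and holds by assumption at a saddle. Thus $W$ has exactly one boundary circle on the right and, similarly, exactly one on the left.

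Since $N$ is connected, the $m$ components of $\mu(\lambda)$ and the regions between them form a single cyclic chain. So the components are homologous modulo $2$. Also, $f$ lifts to a map $N\to\mathbb R/m\mathbb Z$, which means that $m$ divides $[\lambda]$. In the first case we get $m=1$. In the second, $m$ is odd, and hence $c^*=\mu(\lambda)^*$.
\end{proof}

\begin{lemma}\label{lem-approx}
Let $\lambda^0\in\Omega_\pi$, and let $\nu^k$ be integral cocycles such that $\nu^k/t_k\to\lambda^0$ for some $t_k\to\infty$. Then, for large $k$, the class $[\nu^k]$ is represented by a reduced vector.
\end{lemma}

\begin{proof}
The least number of times that a component of $\mu(\nu^k)$ crosses the rectangle tends to infinity. Indeed, otherwise infinitely many $\nu^k$ would have closed leaves with the same itinerary. In the limit, these would give a closed leaf or a chain of connections of $\lambda^0$.

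The whole of $\mu(\nu^k)$ crosses the rectangle $O(t_k)$ times, so it has $o(t_k)$ components. All entries of $\nu^k$ are of order $t_k$, and Lemma~\ref{lem-merge} applies.
\end{proof}

\subsection{Even genus}
Fix $\lambda^0\in\Omega_\pi$. Present $N$ as a sphere with $g$ cross-caps, and let $\alpha_1,\ldots,\alpha_g$ be their core curves. With suitable orientations, $H_1(N;\mathbb Z)$ is generated by them subject to the single relation $2(\alpha_1+\ldots+\alpha_g)=0$.

If $g$ is even, the integral class with values $1,-1,\ldots,1,-1$ on these curves reduces to $w$. So the integral cocycles whose classes reduce to $w$ form a coset of a subgroup of finite index in the lattice of all integral cocycles. Choose $\nu^k$ in this coset at a bounded distance from $k\lambda^0$. By Lemma~\ref{lem-approx} there is a reduced $\lambda$ with $[\lambda]\equiv w\pmod2$. By Lemmas~\ref{lem-reduced} and~\ref{lem-top}, every component of $\mu(\lambda)$ is an orienting closed leaf.

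\subsection{Odd genus}
Now let $g$ be odd. Since $\chi(N)\leqslant0$, we have $g\geqslant3$, and $H^1(N;\mathbb Z)$ has rank at least two. The class $[\lambda^0]$ is non-zero, as otherwise all leaves would be compact. Its direction can therefore be approximated by primitive classes of growing norm. Lifting them to integral cocycles $\nu^k=t_k\lambda^0+o(t_k)$ and using Lemmas~\ref{lem-approx} and~\ref{lem-reduced}, we find a reduced $\lambda$ with connected $\mu(\lambda)$.

The surface obtained by cutting $N$ along $\mu(\lambda)$ has two boundary circles and odd Euler characteristic, so it is non-orientable. It is built from a collar of its right boundary circle by attaching one band for each saddle. Hence the band of some saddle $v$ is twisted. Put
$$\lambda^1=\lambda+\tfrac12\delta_v.$$
For $\lambda^1$, the level set $f_{1/2}^{-1}(1/2)$ consists of two saddle loops $\gamma_0,\gamma_1$ at $v$ and has a non-orientable neighborhood. Thus the loops join opposite separatrices, and both are one-sided. The neighborhood has one boundary circle on each side, and each of these circles runs once along $\gamma_0$ and once along $\gamma_1$. Every leaf at a level other than $0$ and $1/2$ is parallel to one of the two circles, so its class is $\pm\gamma_0\pm\gamma_1$.

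If $\gamma_0$ or $\gamma_1$ is orienting, we are done. Assume that neither is.

\begin{lemma}\label{lem-e}
There is an integral cocycle $e$ such that
$$e(\gamma_0)=0,\qquad e(\gamma_1)\ne0,\qquad[e]\equiv w+\gamma_0^*\pmod2.$$
\end{lemma}

\begin{proof}
The complement of $\gamma_0\cup\gamma_1$ is connected. Indeed, $f_{1/2}$ has no local extrema, so every component of the complement is adjacent to both boundary circles mentioned above.

If this complement were orientable, then $w$ would be one of $\gamma_0^*$, $\gamma_1^*$, $\gamma_0^*+\gamma_1^*$ by Lemma~\ref{lem-top}. The first two are excluded by assumption. The third has square $1+1=0$, whereas $w^2=1$. So the complement is non-orientable, and the same lemma shows that $\gamma_0$ and $\gamma_1$ are linearly independent in $H_1(N;\mathbb R)$.

Since $N\setminus\gamma_0$ is non-orientable, the cross-caps can be chosen so that $\alpha_1=\gamma_0$. The class with values $0,1,-1,\ldots,1,-1$ on $\alpha_1,\ldots,\alpha_g$ vanishes on $\gamma_0$ and reduces to $w+\gamma_0^*$. If it also vanishes on $\gamma_1$, add twice an integral class that vanishes on $\gamma_0$ but not on $\gamma_1$.
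\end{proof}

\begin{lemma}\label{lem-bounded}
The number of components of $\mu(2Q\lambda^1+e)$ remains bounded as the integer $Q$ tends to infinity.
\end{lemma}

\begin{proof}
For $\lambda^1$, all division points have abscissas in the finite set $F=[0,\ell]\cap\frac12\mathbb Z$. Let $J$ be a component of $[0,\ell]\setminus F$. The leaves crossing the rectangle over $J$ are closed, have a common itinerary, and stay at a constant distance from $F$. The value of $e$ on them is $\pm e(\gamma_1)\ne0$.

Now replace $\lambda^1$ by $\lambda^1+e/(2Q)$. There is a constant $D>|e(\gamma_1)|$, independent of $Q$, with the following property. A leaf starting over $J$ at a distance greater than $D/Q$ from $F$ follows the old itinerary and returns displaced by $\pm e(\gamma_1)/(2Q)$. The sign is the same at every turn, so the leaf drifts until it comes within $D/Q$ of $F$.

After rescaling, this says that every component of $\mu(2Q\lambda^1+e)$ crosses the rectangle at an abscissa from $\frac12+\mathbb Z$ lying within $2D$ of the set $2QF$. The number of such abscissas is bounded.
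\end{proof}

By Lemmas~\ref{lem-bounded} and~\ref{lem-merge}, for large $Q$ there is a reduced vector
$$\lambda^2=2Q\lambda^1+O(1)\quad\text{with}\quad[\lambda^2]=2Q[\lambda]+[e].$$
Its class reduces to $w+\gamma_0^*\ne0$. So, by Lemma~\ref{lem-reduced}, the component $c$ of $\mu(\lambda^2)$ containing the two right arcs of $v$ satisfies $c^*=w+\gamma_0^*$.

Consider $\lambda^3=\lambda^2+\frac12\delta_v$. Its singular leaf through $v$ is obtained by pinching $c$. It consists of two saddle loops whose sum is homologous to $c$ modulo $2$. On the other hand, $\lambda^3/(2Q)$ tends to $\lambda^1$ as $Q\to\infty$, and it has zero period over $\gamma_0$. By persistence, for large $Q$ one of the two loops is the continuation of $\gamma_0$. The other one is then dual to $c^*+\gamma_0^*=w$, so it is orienting.

This completes the proof of Proposition~\ref{prop-loop} and Theorem~\ref{th-path}.

\section{Parameters without connections}\label{sec-measure}

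\begin{theorem}\label{th-dim}
Let $\pi$ be a simple non-orientable pattern with $d$ letters. Then there is $\kappa>0$ such that every bounded subset of $\Omega_\pi$ has upper box dimension at most $\dim C_\pi-\kappa$. In particular, $\Omega_\pi$ has zero measure in $C_\pi$.
\end{theorem}

Theorem~\ref{th-path} says that every cylinder contains a smaller one that is disjoint from $\Omega_\pi$. We have to show that such subcylinders occupy a definite share of the volume, however distorted the given cylinder is. In this section all patterns are simple and non-orientable, over the same alphabet. There are finitely many of them, and their cones have dimension $n=d-1$.

\subsection{Heights}
We accompany the induction by a vector of \emph{heights} $q\in(0,\infty)^{\mathcal A}$. When $a$ wins and $b$ loses, $q_b$ is replaced by $q_b+q_a$. Then the scalar product $q\cdot\lambda$ does not change, and $|q|=\max_aq_a$ at most doubles. Along an infinite induction, $|q|$ tends to infinity.

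Let $P_{\pi,q}$ be the normalized Lebesgue measure on the bounded convex set
$$K_{\pi,q}=\{\lambda\in C_\pi\;:\;q\cdot\lambda<1\}.$$
Since the steps are linear, $P_{\pi,q}$ conditioned on a path ending at $(\pi',q')$ is carried to $P_{\pi',q'}$. At a non-terminal pattern the next step is almost surely defined.

\begin{lemma}\label{lem-convex}
For every letter $a$ and every $\varepsilon\in(0,1)$ we have
$$P_{\pi,q}\bigl(\lambda_a<\varepsilon/(2|q|)\bigr)\leqslant n\varepsilon.$$
\end{lemma}

\begin{proof}
The closure of $K_{\pi,q}$ contains a point $p$ with $p_a=1/(2|q|)$. If $\tau_a=0$, set the other coordinates to zero. Otherwise choose $b$ with $\tau_b=-\tau_a$, put $p_b=p_a$, and set the remaining coordinates to zero. The subset $\varepsilon p+(1-\varepsilon)K_{\pi,q}$ of $K_{\pi,q}$ has probability $(1-\varepsilon)^n\geqslant1-n\varepsilon$, and $\lambda_a>\varepsilon p_a$ on it.
\end{proof}

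\begin{proposition}\label{prop-uniform}
There are $c\in(0,1)$ and $T>1$, depending only on $d$, with the following property. For all $\pi$ and $q$, with $P_{\pi,q}$-probability at least $c$, the induction reaches a terminal pattern while all heights are at most $T|q|$.
\end{proposition}

\begin{proof}
By Theorem~\ref{th-path} we can fix, for each pattern, a path leading from it to a terminal pattern. Let $L$ bound the lengths of these paths.

We prove the following assertion by downward induction on $j=d,\ldots,1$. \emph{For every $H\geqslant1$ the proposition holds, with constants depending on $H$, for those $q$ that satisfy $q_a\geqslant|q|/H$ for all $a$ in some set $S$ of $j$ letters.} The case $j=1$, $H=1$ is what we need.

\emph{First stage.} Follow the path fixed for $\pi$ as long as the last letters of both rows belong to $S$. We claim that this initial part has probability bounded below in terms of $H$ and $d$.

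Fix $p$ with $\sum_ap_a=1$ in the cylinder of the whole path. Choose $\rho\in(0,1)$ so that the homogeneous inequalities defining the path remain true when the coordinates of $p$ change by at most $\rho$. There are finitely many patterns, so $\rho$ may be taken to depend only on $d$. The inequalities defining our initial part involve only the coordinates from $S$, and on $K_{\pi,q}$ these coordinates are less than $H/|q|$. Therefore, the set
$$\frac p{2|q|}+\frac\rho{2H}\,K_{\pi,q}$$
lies both in $K_{\pi,q}$ and in the cylinder of the initial part. Its probability is $(\rho/2H)^n$, which proves the claim.

During this stage $|q|$ grows at most $2^L$ times. If the whole path has been traversed, which is always the case for $j=d$, we are done.

\emph{Second stage.} Otherwise we are at a pattern in which some row ends with a letter outside $S$. Let $M$ be the current maximal height, and put $H'=2^LH$, $B=4d^2$. All letters of $S$ have heights at least $M/H'$. Continue the induction until one of the following holds:
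\begin{enumerate}
\item the pattern is terminal;
\item some letter outside $S$ has height at least $M/H'$;
\item some letter of $S$ has height greater than $BM$.
\end{enumerate}
Almost surely this takes finitely many steps, and at the end all heights are at most $2BM$.

Suppose that we stop with (3) but not (2). If a letter outside $S$ had lost to a letter of $S$, then (2) would hold. Since a winner stays at the end of its row, it follows step by step that all winners of this stage were outside $S$. So the lengths of the letters of $S$ have not changed. As $q\cdot\lambda<1$ at the end, one of them was less than $1/(BM)$ at the beginning of the stage. By Lemma~\ref{lem-convex}, the conditional probability of this event is at most $2dn/B\leqslant1/2$.

Thus, with conditional probability at least $1/2$, we stop with (1) or (2). In case (1) we are done. In case (2) there are $j+1$ letters whose heights are within a factor of $2BH'$ of the maximal one, and the induction hypothesis applies.
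\end{proof}

\subsection{Proof of Theorem~\ref{th-dim}}
Start with $q=(1,\ldots,1)$ and put $K=K_{\pi,q}$, $R_j=(3T)^j$. Since $\Omega_\pi$ is a cone, it suffices to consider $\Omega_\pi\cap K$.

Take all paths that meet no terminal pattern and end at the first moment when the maximal height is at least $R_j$. Their cylinders cover $\Omega_\pi$. At the end of such a path all heights are less than $2R_j$, and $2TR_j<R_{j+1}$. So Proposition~\ref{prop-uniform} shows, by induction on $j$, that these cylinders have total probability at most $(1-c)^j$.

A cylinder is the intersection of $C_\pi$ with the image of the positive orthant under a non-negative integral matrix whose column sums are the final heights. Hence there are $O(R_j^{d^2})$ cylinders in our cover. For $\varepsilon<1$, passing to the $\varepsilon$-neighborhood in the span of $C_\pi$ increases the volume of a convex subset of $K$ by $O(\varepsilon)$, uniformly over all such subsets. Therefore, the $\varepsilon$-neighborhood of $\Omega_\pi\cap K$ has volume
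$$O\bigl((1-c)^j+\varepsilon R_j^{d^2}\bigr).$$
For the largest $j$ with $R_j^{d^2}\leqslant\varepsilon^{-1/2}$, this is $O(\varepsilon^\kappa)$ with some $\kappa>0$. The theorem follows.\qed

\section{Typical Morse forms}\label{sec-morse}

\begin{theorem}\label{th-morse}
Let $N$ be a closed connected non-orientable surface, and let $\omega_t$ be a full family of Morse forms on $N$ with $r$ parameters.
\begin{enumerate}
\item The set of $t$ for which $\omega_t$ has an orienting loop is open, and its complement has Hausdorff dimension less than $r$. If $\chi(N)$ is even, the loop can be chosen to be a closed leaf. If $\chi(N)$ is odd, it is a one-sided saddle loop.
\item For almost every $t$, all minimal components of $\omega_t$ are orientable and uniquely ergodic.
\end{enumerate}
\end{theorem}

Call $t$ \emph{generic} if $\omega_t$ has a non-zero integral over every non-zero element of $H_1(N,Z;\mathbb Q)$. The other values of $t$ lie in countably many hyperplanes. For a generic $t$, every connection is a saddle loop, and every loop is zero in $H_1(N;\mathbb R)$. Thus all loops persist under small changes of $t$. By Lemma~\ref{lem-top}, each of them is separating or orienting.

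\subsection{The pattern of a minimal component}
Let $t^0$ be generic, and let $X$ be a minimal component of $\omega_{t^0}$. Note that then $Z\ne\varnothing$, since on the Klein bottle the group of periods is cyclic. Choose a closed transversal $\xi\subset X$ and an embedded arc $I\subset\xi$ whose endpoints lie on two different leaves that are not separatrices. We let the endpoints slide along $\xi$ and record their position by $s\in\mathbb R^2$, the initial position being $s^0$.

\begin{lemma}\label{lem-model}
For $(t,s)$ near $(t^0,s^0)$, the returns of leaves to the two sides of $I$ are described by a fixed simple pattern $\pi$ and a vector $\lambda(t,s)\in C_\pi$. The map $(t,s)\mapsto\lambda(t,s)$ is a smooth submersion. The pattern is orientable if and only if $X$ is.
\end{lemma}

\begin{proof}
Start with $(t^0,s^0)$. From an interior point of $I$, on either side, follow the leaf until it returns to $I$. Only finitely many of these half-leaves run into a saddle or arrive at an endpoint of $I$. Their starting points divide the two sides of $I$ into intervals. The intervals are joined in pairs by bands of leaves, and the holonomy along a band is a translation in the coordinate given by the form. This defines $\pi$ and $\lambda$. The closed bands cover $X$, so $X$ is orientable exactly when every band joins opposite sides of $I$, that is, when $\tau=0$.

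Each of the two lateral sides of a band contains exactly one point of $Z\cup\partial I$. It may run along a saddle loop based at that point, but it cannot reach another saddle, because all connections are loops. Hence all prongs at a given vertex of $N_\pi$ come from the same point of $Z\cup\partial I$, and there are at most four of them. Their number is even. It is non-zero, since the leaves through $\partial I$ are not closed. So $\pi$ is simple.

The saddle loops persist, and so the bands deform with $(t,s)$ without changing the pattern. We have $\lambda_a(t,s)=\int_{\sigma_a}\omega_t$, where $\sigma_a$ is a path across the band $a$ joining the points of $Z\cup\partial I$ on its two sides.

The parameters $(t,s)$ are local coordinates on $H^1(N,Z\cup\partial I;\mathbb R)$. So it remains to see that evaluation on the paths $\sigma_a$ maps this space onto the span of $C_\pi$. Given an integral $\nu\in C_\pi$, draw $\nu_a$ leaf segments in each band $a$ and join their ends across $I$ in order. This is a cooriented multicurve in $N\setminus(Z\cup\partial I)$, and its dual class takes the value $\nu_a$ on $\sigma_a$.
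\end{proof}

\subsection{Proof of Theorem~\ref{th-morse}}
Openness follows from Lemma~\ref{lem-top} and persistence. The same lemma tells whether an orienting loop is one-sided or two-sided. A one-sided loop cannot be a closed leaf, and a two-sided saddle loop has closed leaves parallel to it. This gives the assertions about parity.

Let $E$ be the set of generic $t$ for which there is no orienting loop, and let $t^0\in E$. All loops of $\omega_{t^0}$ are separating, so they are zero modulo $2$. By Lemma~\ref{lem-top}, the complement of $Z$ and the saddle loops has a non-orientable component $X$. It is not an annulus. Nor is it the whole of $N$ filled with closed leaves, because those would not separate. Thus $X$ is minimal, and Lemma~\ref{lem-model} gives a simple non-orientable pattern $\pi$. We have $\dim C_\pi\leqslant r+2$, so only finitely many patterns can occur. Choose $\kappa\in(0,1)$ that works for all of them in Theorem~\ref{th-dim}.

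Take $t\in E$ near $t^0$. For $s$ outside countably many curves, $\omega_t$ has a non-zero integral over every non-zero element of $H_1(N,Z\cup\partial I;\mathbb Q)$. We claim that then $\lambda(t,s)\in\Omega_\pi$.

Indeed, a connection of $\lambda(t,s)$ is a leaf segment of $\omega_t$ that joins two points of $Z\cup\partial I$ and crosses $I$. By the choice of $s$ it must be a loop that is zero in $H_1(N;\mathbb R)$. The closed curve $\xi$ is still transverse to the leaves, so it crosses this loop always in the same direction. Hence the loop does not separate $N$. By Lemma~\ref{lem-top} it is orienting, contrary to $t\in E$.

Consequently, near $(t^0,s^0)$ the set $E\times\mathbb R^2$ lies in the preimage of $\overline{\Omega_\pi}$ under a submersion. Box dimension does not change under closure, so this preimage has Hausdorff dimension at most $r+2-\kappa$. Thus $E$ has Hausdorff dimension at most $r-\kappa$ near $t^0$. Countably many such neighborhoods cover $E$, and the non-generic parameters have dimension at most $r-1$. This proves~(1).

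Now let $t^0$ be generic and let $\omega_{t^0}$ have an orienting loop. Its minimal components are disjoint from the loop, so they are orientable. For each of them, the pattern in Lemma~\ref{lem-model} is that of an ordinary interval exchange, and its cone is the whole positive orthant. The permutation is irreducible because the component is minimal. By the Masur--Veech theorem~\cite{m82,v82}, almost all vectors in this orthant give uniquely ergodic maps. Since $\lambda(t,s)$ is a submersion, Fubini's theorem shows that the continuations of these components are minimal and uniquely ergodic for almost every $t$ near $t^0$.

No other minimal components appear. If $Z=\varnothing$, there are none at all. Otherwise the remaining components for $t^0$ are annuli. Their boundary loops persist, and $\omega_t$ is exact on their continuations. Covering the set of all such $t^0$ by countably many neighborhoods, we obtain~(2).\qed

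\end{document}
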